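# An elementary proof of Kappes's formula for rank two Lyapunov exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kappes expressed the Lyapunov exponent of a rank two piece of the cohomology of a family of curves in terms of its monodromy, when the monodromy is discrete. His proof rests on Deligne's semisimplicity theorem and the Kontsevich–Zorich degree formula. We give a short proof that uses neither. Its main step is an exact finite-time identity, which holds because a radial harmonic function on the disc is constant.

## 1. Introduction

Give the upper half-plane $\mathbb H$ its metric of curvature $-4$, with distance $d$, and put $G=\mathrm{PSL}_2(\mathbb R)$. Let $\mathcal X\to C$ be a family of smooth projective curves over a non-compact algebraic curve $C=\mathbb H/\Gamma$. Over $\mathbb H$, parallel transport identifies the first real cohomology groups of all fibres with one vector space $E$. This space carries the monodromy action of $\Gamma$ and a Hodge norm $\|\cdot\|_z$ for each $z\in\mathbb H$.

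Let $V\subseteq E$ be a $\Gamma$-invariant plane with monodromy $\rho\colon\Gamma\to \mathrm{SL}(V)\cong\mathrm{SL}_2(\mathbb R)$. Its non-negative Lyapunov exponent is the number $\lambda$ such that

$$
\lambda=\lim_{t\to\infty}\frac1t\log\max_{0\ne v\in V}\frac{\|v\|_{\sigma(t)}}{\|v\|_{\sigma(0)}}\tag{1}
$$

for almost every unit speed geodesic $\sigma$. Write $\bar\rho\colon\Gamma\to G$ for $\rho$ modulo $\pm I$, and put $\Delta=\bar\rho(\Gamma)$.

**Theorem** (Kappes [Ka, Theorem 1.1]). *Suppose that $\rho(\Gamma)$ is discrete. If it is finite, then $\lambda=0$. Otherwise $\Delta$ is a lattice, and for every maximal parabolic subgroup $\Delta_0$ of $\Delta$,*

$$
\lambda=\frac{\operatorname{vol}(\mathbb H/\Delta)}{\operatorname{vol}(\mathbb H/\Gamma)}\sum_{\Gamma_0}\bigl(\Delta_0:\bar\rho(\Gamma_0)\bigr).\tag{2}
$$

*The sum runs over representatives, up to conjugacy in $\Gamma$, of the maximal parabolic subgroups $\Gamma_0\le\Gamma$ whose generator is mapped into $\Delta_0\setminus\{1\}$.*

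As in [Ka, Lemma 3.3], $\Delta_0$ is a full cusp stabilizer and indices are taken between groups of Möbius transformations.

### Previous proofs

The proof in [Ka] has three stages.

1. Deligne's semisimplicity theorem [De], which rests on Schmid's analysis of degenerations [Sc], gives $V$ a holomorphic period map.
2. The Kontsevich–Zorich formula [KZ, Fo, BM, EKZ] expresses $\lambda$ through the degree of the Deligne extension of a line bundle. Passing to torsion-free covers and using the Kodaira–Spencer isomorphism and Gauss–Bonnet, one converts this into the degree of the period map times a ratio of areas.
3. That degree is counted at the cusps.

Kappes notes that stage 2 also follows from Wright's variant of the formula [Wr, Theorem 1.2], stated for Teichmüller curves: $\lambda$ is the mean hyperbolic Jacobian of the period map. This is the shortest earlier route that I know, and it still depends on both general theorems. Later treatments of degree formulas use parabolic bundles and admissible metrics [EKMZ], or Brownian motion and harmonic measures [DD, YZ].

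### What is new

The contribution is a proof in which each of the two general theorems is replaced by a short calculation.

* **Lemma 1 replaces stage 1.** A Cauchy–Schwarz inequality shows that a negative power of the Hodge determinant of $V$ is superharmonic. No estimate at the punctures is needed.
* **Lemma 2 replaces all of stage 2.** If $D_t$ is the logarithm of the maximum in (1), then for every $t\geq 0$,
$$\int_{T^1C}\log\cosh D_t=\lambda\log\cosh t ,$$
where $T^1C$ has total mass one. The proof needs no Oseledets subspaces, Green's function asymptotics, line bundles or finite covers.

Lemma 3 is Kappes's cusp count, reproved with the removable singularity theorem and the argument principle.

Several ideas are borrowed. Averaging the Laplacian of a logarithmic norm is the idea of Kontsevich and Forni, and Lemma 2 can be seen as an exactly integrated rank two form of their computation. The quantity $\log\frac12(\|M\|+\|M\|^{-1})$, which is our $\log\cosh D_t$, comes from Herman [He] and Avila–Bochi [AB]. Deducing rigidity from the constancy of a subharmonic function is the method of the theorem of the fixed part [Sc]; see [Fi] for a dynamical version. Using a gradient bound to make such a function bounded is a familiar device, applied to Hodge norms in [LS, §8].

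### Background used

Besides definition (1) and basic complex analysis, we use three textbook facts.

**(a) Riemann's bilinear relations and holomorphy of periods** [Vo, Chapters 7 and 10]. The spaces $H^{1,0}_z\subset E\otimes\mathbb C$ vary holomorphically with $z$. Let $J_z$ be the real operator on $E$ that acts by $i$ on $H^{1,0}_z$, and let $Q$ be the intersection form, with the appropriate sign. Then $h_z(v,w)=Q(v,J_zw)$ is an inner product. It defines the Hodge norm, and $h_{\gamma z}(\gamma v,\gamma w)=h_z(v,w)$ for $\gamma\in\Gamma$.

**(b) A positive superharmonic function on $C$ is constant.** Being bounded below, it extends superharmonically to the compact curve $\overline C$, where the minimum principle applies.

**(c) Adding cusps** [Sh, §1.5]. For any discrete $\Delta\le G$, adding to $\mathbb H/\Delta$ one point for each conjugacy class of maximal parabolic subgroups gives a connected Riemann surface $Y$, possibly non-compact. If such a subgroup is generated by $w\mapsto w+1$, then $e^{2\pi iw}$ is a local coordinate at the added point.

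## 2. The period map

Fix a basis $e_1,e_2$ of $V$. Every positive definite quadratic form of determinant one on $V$ equals

$$
N_w(ae_1+be_2)=\frac{(a-bw)(a-b\bar w)}{\operatorname{Im}w}
$$

for a unique $w\in\mathbb H$, and $N_{Mw}(Mv)=N_w(v)$ for $M\in\mathrm{SL}_2(\mathbb R)$. Moreover,

$$
\max_{v\neq0}\sqrt{N_{w'}(v)/N_w(v)}=e^{d(w,w')}.\tag{3}
$$

Indeed, by invariance we may take $w=i$ and $w'=ie^{2s}$, where $s=d(w,w')$. The two forms are then $a^2+b^2$ and $e^{-2s}a^2+e^{2s}b^2$.

Define real-analytic maps $u\colon\mathbb H\to\mathbb R$ and $p\colon\mathbb H\to\mathbb H$ by

$$
u(z)=\log\det\bigl(h_z(e_k,e_l)\bigr),\qquad \|v\|_z^2=e^{u(z)/2}N_{p(z)}(v)\quad(v\in V).\tag{4}
$$

Since $\det\rho=1$, we have $u(\gamma z)=u(z)$ and $p(\gamma z)=\bar\rho(\gamma)p(z)$.

**Lemma 1.** *The function $u$ is constant. After replacing $e_1$ by $-e_1$ if necessary, $p$ is holomorphic.*

*Proof.* Write $z=x+iy$, and let subscripts $x,y$ denote derivatives. Apply $\partial_x+i\partial_y$ to $Js=is$, where $s$ is a holomorphic section of $H^{1,0}$. This gives $J_ys=iJ_xs=J_xJs$. The operators are real and $J^2=-1$, so $J_y=J_xJ=-JJ_x$. Put $A=J_y$ and $B=-J_x$. Then

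$$
h_x=h(\cdot,A\,\cdot),\qquad h_y=h(\cdot,B\,\cdot),\qquad B=-JA,\qquad A_x+B_y=0.
$$

With respect to $h$, the operators $A$ and $B$ are symmetric and $J$ is skew.

Let $P$ be the $h$-orthogonal projection of $E$ onto $V$. Differentiating $h((1-P)e,v)=0$ for fixed $e\in E$ and $v\in V$ gives

$$
P_x=PA(1-P),\qquad P_y=PB(1-P).\tag{5}
$$

The formula for the derivative of a determinant gives $u_x=\operatorname{tr}(PA)$ and $u_y=\operatorname{tr}(PB)$. Hence, with $|T|^2=\operatorname{tr}(TT^*)$,

$$
u_{xx}+u_{yy}=\operatorname{tr}(P_xA+P_yB)=|P_x|^2+|P_y|^2.\tag{6}
$$

Also $\operatorname{tr}(PJ)=0$, because $P$ is symmetric and $J$ is skew. Differentiating this gives $u_x=-\operatorname{tr}(P_yJ)$ and $u_y=\operatorname{tr}(P_xJ)$. Put $n=\dim E=|J|^2$. By Cauchy–Schwarz and (6),

$$
u_x^2+u_y^2\le n\,(u_{xx}+u_{yy}).
$$

This says that the positive function $e^{-u/n}$ on $C$ is superharmonic. By (b), $u$ is constant.

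Now (5) and (6) show that the symmetric operators $A$ and $B$ preserve $V$. If $A|_V$ vanishes identically, so does $B|_V=-JA|_V$. Then $h|_V$ is constant, and so is $p$.

Otherwise $A|_V\ne0$ throughout some open disc $W$. Its trace is $u_x=0$, and a nonzero traceless symmetric operator on a plane is invertible. So on $W$ we have
$$JV=JAV=BV\subseteq V.$$
Hence $(V\otimes\mathbb C)\cap H^{1,0}_z$ is a line, varying holomorphically on $W$. It is isotropic for the complex bilinear extension of $h$, since $h(s,s)=iQ(s,s)=0$. By (4), it is spanned by $p\,e_1+e_2$ or by $\overline{p}\,e_1+e_2$.

Thus $p$ is holomorphic or antiholomorphic on $W$, and therefore on $\mathbb H$ by real-analyticity. Replacing $e_1$ by $-e_1$ replaces $p$ by $-\overline p$. ∎

## 3. The exponent is the mean Jacobian

In this section we use the disc model $\mathbb D$, with metric $|dz|/(1-|z|^2)$, for both source and target. The unit tangent bundle of $C$ is $\Gamma\backslash G$. Let $dg$ be its right $G$-invariant probability measure. The geodesic with initial vector $g$ is $t\mapsto g(\tanh t)$. By (3), (4) and Lemma 1, definition (1) becomes

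$$
\lambda=\lim_{t\to\infty}\frac{D_t(g)}t\ \text{ for almost every } g,\qquad D_t(g)=d\bigl(p(g(0)),\,p(g(\tanh t))\bigr).\tag{7}
$$

Let

$$
j(z)=\frac{(1-|z|^2)^2\,|p'(z)|^2}{(1-|p(z)|^2)^2}
$$

be the hyperbolic Jacobian of $p$. It is $\Gamma$-invariant, and we write $m$ for its mean value over $C$. The Schwarz–Pick lemma gives $0\le j\le1$ and $0\le D_t\le t$.

**Lemma 2.** *For all $t\ge0$,*

$$
\int_{\Gamma\backslash G}\log\cosh D_t(g)\,dg=m\log\cosh t.\tag{8}
$$

*Consequently $\lambda=m$.*

*Proof.* Let $L=(1-|z|^2)^2\,\partial_z\partial_{\bar z}$, a $G$-invariant operator, and let $\psi_a(z)=2\log\cosh d(a,z)$. Since $\psi_0(z)=-\log(1-|z|^2)$, we have $L\psi_0=1$. By invariance $L\psi_a=1$ for all $a$, so the chain rule gives $L(\psi_a\circ p)=j$. Put

$$
U(z)=\int_{\Gamma\backslash G}\psi_{p(g(0))}\bigl(p(g(z))\bigr)\,dg .
$$

The integrand is well defined on $\Gamma\backslash G$ because $p$ is equivariant. It has the form $-\log(1-|f_g(z)|^2)$, with $f_g\colon\mathbb D\to\mathbb D$ holomorphic and $f_g(0)=0$. By the Schwarz lemma and Cauchy's estimates, it and its derivatives in $z$ are locally bounded, uniformly in $g$. So we may differentiate under the integral. By right invariance of $dg$,

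$$
LU(z)=\int j(g(z))\,dg=\int j(g(0))\,dg=m .
$$

Right invariance under rotations about $0$ also shows that $U$ is radial. Thus $U-m\psi_0$ is a radial harmonic function vanishing at $0$. By the mean value property it vanishes identically. Taking $z=\tanh t$ gives (8).

Finally, divide (8) by $t$ and let $t\to\infty$. Since $|\log\cosh s-s|\le\log2$ for $s\ge0$, bounded convergence and (7) give $\lambda=m$. ∎

## 4. The degree

We return to the half-plane. Assume that $\Delta$ is discrete, and let $Y\supseteq\mathbb H/\Delta$ be as in (c).

**Lemma 3.** *If $p$ is non-constant, the induced map $C\to\mathbb H/\Delta$ extends to a holomorphic map $F\colon\overline C\to Y$. The surface $Y$ is compact, and for every maximal parabolic subgroup $\Delta_0\le\Delta$, the sum in (2) equals $\deg F$.*

*Proof.* Let $b$ be a puncture of $C$, with maximal parabolic subgroup $\Gamma_0=\langle\gamma\rangle$. Choose the source coordinate so that $\gamma z=z+1$. Then $q=e^{2\pi iz}$ identifies $\mathbb H/\Gamma_0$ with the punctured disc $\mathbb D^*$, and it is a local coordinate at $b$.

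*Suppose that $\bar\rho(\gamma)$ is trivial, elliptic or hyperbolic.* Then $\Omega=\mathbb H/\bar\rho(\Gamma_0)$ is biholomorphic to the unit disc or to an annulus $\{r<|w|<1\}$ with $r>0$. The map $\mathbb D^*\to\Omega$ induced by $p$ is bounded, so it extends holomorphically over $0$. By the open mapping theorem, its value at $0$ lies in $\Omega$ and not on a boundary circle. So $F$ extends over $b$, and $F(b)$ is not a cusp.

*Suppose that $\bar\rho(\gamma)$ is parabolic.* Choose the target coordinate so that the maximal parabolic subgroup $\Delta_1\le\Delta$ containing it is generated by $w\mapsto w+1$. Then $p(z+1)=p(z)+k$, where $|k|=(\Delta_1:\bar\rho(\Gamma_0))\geq1$. The function $f(q)=e^{2\pi ip(z)}$ satisfies $0<|f|<1$ on $\mathbb D^*$, so it extends holomorphically over $0$. Its order of vanishing there is

$$
\frac1{2\pi i}\oint\frac{df}f=p(z+1)-p(z)=k .
$$

So $k>0$, and $F$ sends $b$ to the cusp of $\Delta_1$ with multiplicity $(\Delta_1:\bar\rho(\Gamma_0))$.

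The image $F(\overline C)$ is open and compact, so it is all of $Y$. By the two cases, $b$ lies over the cusp of $\Delta_0$ exactly when $\bar\rho(\gamma)$ is conjugate in $\Delta$ to an element of $\Delta_0\setminus\{1\}$. Since $\Delta=\bar\rho(\Gamma)$, this happens exactly when the conjugacy class of $\Gamma_0$ occurs in (2). The sum in (2) therefore counts one fibre of $F$ with multiplicity. ∎

## 5. Proof of the theorem

If $p$ is constant, then $\lambda=0$ by (7). In this case the discrete group $\rho(\Gamma)$ fixes a point of $\mathbb H$, so it is finite.

If $p$ is non-constant, then by Lemma 3 almost every point of $\mathbb H/\Delta$ has exactly $\deg F$ preimages in $C$. Lemma 2 and the change of variables formula give

$$
\lambda\operatorname{vol}(\mathbb H/\Gamma)=\int_Cj\;d\!\operatorname{vol}=\deg F\cdot\operatorname{vol}(\mathbb H/\Delta).\tag{9}
$$

In particular $\Delta$ is a lattice, so $\rho(\Gamma)$ is infinite. These two cases are therefore exactly the two cases of the theorem. Substituting the value of $\deg F$ from Lemma 3 into (9) gives (2). ∎

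**Remarks.**

1. If $\Delta$ is cocompact, there is no $\Delta_0$ and (2) asserts nothing, but (9) still computes $\lambda$.
2. The family of curves enters only through (a). The proof therefore applies to any polarized real variation of Hodge structure of weight one on $C$.
3. Lemmas 1 and 2 do not use discreteness. For any monodromy in $\mathrm{SL}(V)$, identity (8) gives the uniform bound $\bigl|\int D_t\,dg-\lambda t\bigr|\le\log2$ for all $t\ge0$.
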